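\documentclass{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{Example}{Example}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}

\title[Sup norm stability forces Riemann invariants]{Sup norm stability forces Riemann invariants in $3\times3$ conservation laws with a stationary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the theorem of Glimm and Lax, solutions of genuinely nonlinear $2\times 2$ conservation laws with uniformly small data stay uniformly small. We determine when this stability survives the addition of a third, stationary field. For strictly hyperbolic systems $U_t+F(U,a)_x=0$, $a_t=0$ with two genuinely nonlinear fields and a convex entropy, we prove that all constant states are stable in the sup norm, among smooth solutions, if and only if the system has local coordinates of Riemann invariants. If it does not, arbitrarily small smooth data produce shock-free solutions which travel any prescribed distance along a compression curve on which an explicit scattering coefficient is nonzero. Moreover, there are arbitrarily small continuous data with no small entropy solution on any time interval. We apply the criterion to gases with a general equation of state, to nozzle flow, and to shallow water over a variable bottom.
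\end{abstract}
\maketitle

\section{Introduction and summary of concepts}

The general existence theory for systems of conservation laws in one space dimension needs data of small total variation \cite{Dafermos,Bressan}. For two genuinely nonlinear equations, Glimm and Lax \cite{GL} showed that small oscillation is enough, see also \cite{BCM}: there is a global entropy solution, and its oscillation tends to zero with that of the data. Their proof rests on Riemann invariants, which larger systems usually lack. It is a long standing question whether a bound of this kind can hold without them for the $3\times3$ systems of continuum physics, which have a convex entropy and a linearly degenerate field, cf.\ \cite{TY,QX}. Two examples show where the difficulty lies.

\begin{Example}
In the system $V(p)_t-u_x=0$, $u_t+p_x=0$, with $V'<0$, the quantities $u\pm\int\sqrt{-V'}\,dp$ are constant along characteristics. A smooth solution therefore stays in any rectangle, in these coordinates, which contains its data.
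\end{Example}

\begin{Example}\label{ex:gas}
Let now $V=V(p,a)$, where $a=a(x)$ is the specific entropy of the gas. If the impedance $(-V_p)^{-1/2}$ depends on $a$, then every change of $a$ reflects a part of a sound wave. Integration along characteristics gives a bound which grows exponentially with the total variation of $a$. It gives nothing if we only know that $a$ is uniformly close to a constant.
\end{Example}

Sup norm estimates that depend on the variation of the data were obtained by Young \cite{Young93}, Temple and Young \cite{TY}, Qu and Xin \cite{QX}, and Chen, Young and Zhang \cite{CYZ}. In the opposite direction, Joly, M\'etivier and Rauch \cite{JMR}, Young \cite{Young99} and Jenssen \cite{Jenssen} found instability or blow-up for particular classes of $3\times3$ systems. In the presence of a convex entropy a small perturbation cannot grow in $L^2$, so any growth of the amplitude has to come from concentration.

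The contribution of this article is a necessary and sufficient condition for sup norm stability in the whole class of systems
\begin{equation}\label{eq:cons}
U_t+F(U,a)_x=0,\qquad a_t=0,\qquad U\in\R^2,\ a\in\R,
\end{equation}
which are strictly hyperbolic, have two genuinely nonlinear fields, and have an entropy that is strictly convex in $U$. No special form or symmetry of $F$ is assumed, and the zero speed may have any position among the three speeds. We attach to the system one scalar function $c$, the scattering coefficient. If $c\equiv0$, there are Riemann invariants and a maximum principle. Every constant state at which $c\ne0$ is unstable, cf.\ Theorem \ref{thm:dich}. More precisely, Theorem \ref{thm:cum} says that arbitrarily small data can be driven, without shocks, along any arc of a compression curve on which $c\neq0$. Corollary \ref{cor:non} shows that the existence statement of the Glimm--Lax theorem then fails as well, even locally in time.

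We work with ancient solutions which, in the distant past, consist of one compression wave approaching a region of variable $a$. Two operations act on them. The first puts a slow compression in front of the wave. It moves the state ahead of the wave backwards along the compression curve, and it makes the wave stronger. The second restores the strength. A long, weakly layered medium, which we call a filter, turns a monotone signal into a linear ramp that is \emph{higher} than the whole signal. The nonlinearity then focuses this ramp into a miniature copy of the given wave.

The idea that layers of decreasing thickness can concentrate a plane wave goes back to Zababakhin \cite{Zab}, who considered shock waves in alternating heavy and light layers. The approximation $e^{-\Psi}$ for the transmission through many weak layers is due to O'Doherty and Anstey \cite{OA}; we prove the deterministic version that we need. We also use the derivative equations of Lax \cite{Lax} and John \cite{John}, a decoupling of them in the spirit of \cite{Chen}, the exchange of the roles of $x$ and $t$ as in \cite{LR}, and exponentially weighted energies as in \cite{BC}.

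Our approach has limitations. The argument gives no estimate of the time needed for the growth. It also needs a stationary field to store the layers, so it says nothing about systems in which all fields are genuinely nonlinear.

The plan of the article is the following. Section \ref{sec:set} contains the setting and two a priori estimates. The linear filter is built in Section \ref{sec:lin}, and the main results are proved in Section \ref{sec:cum}. Section \ref{sec:app} is devoted to entropy solutions and to examples.

\section{Systems with a stationary field}\label{sec:set}

\subsection{Problem setting}
If \eqref{eq:cons} is strictly hyperbolic, then $D_UF$ is invertible, and we can take $w=F(U,a)$ as the unknown. So let $\Omega\subset\R^2$ be open and connected, let $I$ be an open interval, and let $U:\Omega\times I\to\R^2$ be smooth. We study
\begin{equation}\label{eq:sys}
U(w,a)_t+w_x=0,\qquad a_t=0,
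\end{equation}
under the following assumptions on $M=D_wU$.
\begin{itemize}
\item[(H1)] $M$ has distinct, real, nonzero eigenvalues $s_\pm$, with eigenvectors $r_\pm$.
\item[(H2)] $r_\pm\cdot\nabla_w s_\pm\ne0$.
\item[(H3)] There is $Q\in C^\infty(\Omega)$ such that $D^2Q(w)M(w,a)$ is symmetric and positive definite.
\end{itemize}
The characteristic speeds are $0$ and $1/s_\pm$, and (H2) is genuine nonlinearity. Assumption (H3) expresses the existence of a convex entropy. Indeed, an entropy pair $(E,Q)$ of \eqref{eq:cons} satisfies $dQ=E_U\cdot dw$. Hence $Q$ depends only on $w$, and $D^2Q\,M=M^{\intercal}E_{UU}M$. Conversely, (H3) allows us to solve $E_U=\nabla Q(w)$ locally.

After the change $(x,w)\mapsto(-x,-w)$, if necessary, there are two cases:
$$\text{Case I: }\ s_-<0<s_+,\qquad\qquad\text{Case II: }\ 0<s_+<s_-.$$
By (H3) the vectors $r_\pm$ are orthogonal with respect to $D^2Q$. We normalize them by $r_\pm^\intercal D^2Q\,r_\pm=\operatorname{sign}s_\pm$ and $r_\pm\cdot\nabla_ws_\pm<0$. As $Q$ does not depend on $a$, differentiation of these relations gives a smooth function $c(w,a)$ with
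\begin{equation}\label{eq:c}
\partial_ar_+=-c\,r_-,\qquad \partial_ar_-=(\operatorname{sign}s_-)\,c\,r_+ .
\end{equation}
We call $c$ the \emph{scattering coefficient}. By a smooth solution we mean a $C^\infty$ solution with bounded first derivatives and with values in a compact subset of $\Omega\times I$.

\begin{Definition}
A constant state $(\bar w,\bar a)$ is stable if for every $\varepsilon>0$ there is $\delta>0$ with the following property. If a smooth solution on a strip $\R\times[0,T]$ starts from a compactly supported perturbation of $(\bar w,\bar a)$ of sup norm at most $\delta$, then it stays within $\varepsilon$ of $(\bar w,\bar a)$.
\end{Definition}

We use two classical facts about strictly hyperbolic systems, see \cite{LY}.
\begin{itemize}
\item[(S1)] The Cauchy problem in $t$, the Cauchy problem in $x$ with $a(x)$ given, and the mixed problem on an interval with compatible data for the incoming Riemann invariants have unique local smooth solutions. These have the usual domains of dependence. They continue as long as their values stay in a compact set and their first derivatives stay bounded.
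\item[(S2)] Let $W=(w,a)$ be a smooth solution on $\R\times[0,T]$ such that $W_x(\cdot,0)$ has compact support. Let smooth data $W_j$ take values in a fixed compact subset of $\Omega\times I$, with $W_j\to W(\cdot,0)$ locally uniformly and $W_j'\to W_x(\cdot,0)$ uniformly. Then for large $j$ their solutions exist on $[0,T]$, and they converge to $W$ in $C^1_{\rm loc}$. For constant $a$ the same holds with $x$ and $t$ exchanged.
\end{itemize}
Fact (S2) is continuous dependence in $C^1$ combined with finite speed of propagation, since far from the origin the data are locally $C^1$ close to constants.

\emph{Until Section \ref{sec:II} we consider Case I.}

\subsection{Equations for the derivatives and compression waves}
Put $D_\pm=\partial_x+s_\pm\partial_t$, $b=a'(x)c(w,a)$, and $w_t=\alpha r_++\beta r_-$. Then
\begin{equation}\label{eq:Dw}
D_+w=(s_+-s_-)\beta r_-,\qquad D_-w=(s_--s_+)\alpha r_+ .
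\end{equation}
The identity $w_{tx}=w_{xt}$ and \eqref{eq:c} give
\begin{equation}\label{eq:john}
D_+\alpha=b\beta+O\big(|\alpha||w_t|\big),\qquad D_-\beta=b\alpha+O\big(|\beta||w_t|\big).
\end{equation}
By \eqref{eq:Dw} we can write $b\beta=g_+(x,w)\cdot D_+w$ and $b\alpha=g_-(x,w)\cdot D_-w$, where $g_\pm$ are smooth and vanish where $a'=0$. Fix a constant $w_*$, put $v=w-w_*$, and evaluate $g_\pm$ at $(x,w_*)$. Then
\begin{equation}\label{eq:dec}
\begin{split}
D_+(\alpha-g_+\cdot v)&=-\partial_xg_+\cdot v+O\big(|w_t|(|\alpha|+|v|)\big),\\
D_-(\beta-g_-\cdot v)&=-\partial_xg_-\cdot v+O\big(|w_t|(|\beta|+|v|)\big).
\end{split}
\end{equation}

We now fix $\bar a\in I$ and an integral curve $\Gamma:[0,\xi_1]\to\Omega$ of $r_+(\cdot,\bar a)$ such that
\begin{equation}\label{eq:cne}
c(\Gamma(\xi),\bar a)\ne0\qquad\text{for }0\le\xi\le\xi_1 .
\end{equation}
We prolong $\Gamma$ slightly at both ends. The function $s(\xi)=s_+(\Gamma(\xi),\bar a)$ has negative derivative, so the arc is embedded. Near it there are coordinates $(R,L)$ such that $r_-\cdot\nabla R=r_+\cdot\nabla L=0$ for $a=\bar a$, and $(R,L)=(\xi,0)$ at $\Gamma(\xi)$. Fix a rectangle
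$$\cB=\{-d\le R\le\xi_1+d,\ |L|\le d\}$$
in this neighborhood, and a number $\delta>0$ with $[\bar a-\delta,\bar a+\delta]\subset I$. A \emph{medium} is a function $a$ with $a-\bar a\in C_c^\infty(\R)$ and $|a-\bar a|\le\delta$. Its support is the support of $a-\bar a$.

Where $a=\bar a$ and $w\in\cB$, we have $D_+R=D_-L=0$. Lax's integrating factors \cite{Lax} give smooth functions $h_\pm,\nu_\pm$ on $\cB$ such that
\begin{equation}\label{eq:lax}
D_+A=\nu_+A^2,\quad D_-B=\nu_-B^2,\quad\text{where}\quad A=e^{h_+}R_t,\quad B=e^{h_-}L_t,\quad \nu_+>0 .
\end{equation}

A \emph{signal} with base $\xi\in[0,\xi_1]$ and strength $\sigma\geq 0$ is a smooth nondecreasing function $f$ which equals $\xi$ near $-\infty$ and $\xi+\sigma\le\xi_1+d/2$ near $+\infty$. Placed on a line $x=x_0$, it generates the \emph{compression wave}
$$w=\Gamma(f(t'))\quad\text{on the half-line}\quad t=t'+(x-x_0)s(f(t')),\quad x\le x_0 .$$
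These half-lines do not meet, so the wave is smooth for all $x\le x_0$. Before the signal starts, we extend the wave by $\Gamma(\xi)$ to $x>x_0$.

\begin{Definition}
An ancient solution with base $\xi$ and strength $\sigma$ is a smooth solution on $\R\times(-\infty,T]$ such that $w$ is such a compression wave for all sufficiently negative $t$, and $a$ is a medium supported in $x>x_0$.
\end{Definition}

Suppose that at some time a solution has $L=0$, while $R$ is nonincreasing, equals $\xi+\sigma$ near $-\infty$, and equals $\xi$ on a half-line containing the support of the medium. Then it extends backwards to an ancient solution: take $x_0$ to the left of the wave.

\subsection{Two a priori estimates}
The first lemma continues a solution to the left of the medium.

\begin{Lemma}\label{lem:left}
There are $\kappa_0,C>0$, depending only on the system and on $\cB$, with the following property. Let $f$ be a signal with $f'=0$ outside $[t_0,t_0+D]$. Let $L_0$ be smooth, with $L_0=0$ for $t\le t_0$, $|L_0|\le d$ and $|L_0'|\le\kappa_0/D$. Then there is a smooth solution with $a=\bar a$ in $\{x\le0,\ t\le t_0+D\}$ such that $(R,L)=(f,L_0)$ on $x=0$. In the distant past it is a compression wave with the base and strength of $f$. At any point, $|R_t|$ and $|L_t|$ are at most $C$ times their values where the corresponding characteristic meets $x=0$.
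\end{Lemma}
\begin{proof}
Let $\Lambda$ bound the characteristic speeds on $\cB$. We solve the Cauchy problem in $x$ for $-2\Lambda D\le x\le0$. The values stay in $\cB$. By \eqref{eq:lax}, $A$ is nonnegative and does not increase as $x$ decreases, and $|B|$ at most doubles if $\kappa_0$ is small. So the solution exists and obeys the bounds.

Let $x\le-\Lambda D$ and $t_0\le t\le t_0+D$. The $+$ characteristic through $(x,t)$ meets $x=0$ after time $t_0+D$, and the $-$ characteristic meets it before time $t_0$. Hence the solution is constant there, and we extend it by this constant. At time $t_0$ we have $L=0$ and $R_x\le0$, so it extends backwards as a compression wave.
\end{proof}

The second lemma says that a fixed medium does not store weak waves.

\begin{Lemma}\label{lem:small}
Let the medium be supported in $(x_1,x_2)$. There are $\kappa,C>0$, depending only on the system, on $\cB$, and on $a|_{[x_1,x_2]}$ up to translation, with the following property. Let $w$ be a smooth solution on $[x_1,x_2]\times(-\infty,T]$ with values in $\cB$, which is constant for sufficiently negative $t$ and has $L(x_2,\cdot)=0$. If $N(t):=\max_x|w_t(x,t)|\le\kappa$ for $t\le T$, then
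$$N(t)\le C\sup_{t'\le t}e^{-\kappa(t-t')}|\alpha(x_1,t')| .$$
\end{Lemma}
\begin{proof}
Let $k=2\max|b|+1$, with the maximum taken over $[x_1,x_2]\times\cB$. Put $\varpi(x)=\frac12e^{k(x-x_2)}$ and
$$\mathcal E(t)=\int_{x_1}^{x_2}(1-\varpi)s_+\alpha^2+(1+\varpi)|s_-|\beta^2\,dx .$$
Up to errors $O(N)(\alpha^2+\beta^2)$, equations \eqref{eq:john} give
$$(s_+\alpha^2)_t+(\alpha^2)_x=2b\alpha\beta,\qquad (|s_-|\beta^2)_t-(\beta^2)_x=-2b\alpha\beta .$$
Since $\beta(x_2,\cdot)=0$, we get, for small $\kappa$,
$$\mathcal E'\le\alpha(x_1,t)^2-\int_{x_1}^{x_2}\big(k\varpi(\alpha^2+\beta^2)+4\varpi b\alpha\beta\big)dx+CN\mathcal E\le\alpha(x_1,t)^2-4\kappa\mathcal E .$$
Thus $\mathcal E^{1/2}\le CJ$, where $J(t)$ is the supremum in the statement. Note that $e^{\kappa t}J(t)$ is nondecreasing.

Let $t_c$ bound the time in which a characteristic crosses $[x_1,x_2]$. The oscillation of $w$ in $x$ and the time derivative of its mean are both $O(\mathcal E^{1/2})$. So the oscillation of $w$ on $[x_1,x_2]\times[t-t_c,t]$ is at most $CJ(t)$. We integrate \eqref{eq:dec}, with $w_*=w(x,t)$, along the two characteristics from the boundary to $(x,t)$. This yields
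$$N(t)\le CJ(t)+C\kappa\sup_{[t-t_c,t]}N .$$
We multiply by $e^{\kappa t}$, take the supremum over earlier times, and absorb the last term for small $\kappa$.
\end{proof}

\section{The linear filter}\label{sec:lin}

\subsection{Scattering for the linearized problem}
Fix $\xi_0\in[0,\xi_1]$ and a medium supported in $(0,\ell)$. We linearize \eqref{eq:sys} at $w=\Gamma(\xi_0)$ and write the perturbation as $v_+r_++v_-r_-$. By \eqref{eq:c}, we have $D_\pm v_\pm=bv_\mp$. In the variables
$$y=\tfrac12\int_0^x(s_+-s_-),\qquad \tilde t=t-\tfrac12\int_0^x(s_++s_-),\qquad q(y)=\int_{\bar a}^{a(x)}c(\Gamma(\xi_0),a')\,da',$$
this system becomes
\begin{equation}\label{eq:linear}
(\partial_y\pm\partial_{\tilde t})v_\pm=q'(y)v_\mp .
\end{equation}
By \eqref{eq:cne}, every $q\in C_c^\infty(0,\infty)$ with sufficiently small sup norm comes from a medium. This is the only place where \eqref{eq:cne} is used.

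Consider the solution which vanishes in the distant past and has $\partial_tv_+(0,t)=\phi(t)$ and $v_-(\ell,t)=0$. We define
$$\cT\phi(\tau)=\partial_tv_+\Big(\ell,\tau+\int_0^\ell s_+\Big),\qquad \cR\phi(t)=\partial_tv_-(0,t).$$
These are causal convolution operators, and we identify them with their Laplace multipliers. Put $v_\pm=e^{z(\tilde t\mp y)}\mathsf v_\pm(y)$, so that
\begin{equation}\label{eq:jost}
\mathsf v_\pm'=q'e^{\pm2zy}\mathsf v_\mp .
\end{equation}
For the solution which equals $(1,0)$ for large $y$, we have $\cT=1/\mathsf v_+(0)$ and $\cR=\mathsf v_-(0)/\mathsf v_+(0)$. For $z=i\omega$ the quantity $|\mathsf v_+|^2-|\mathsf v_-|^2$ is constant, so $|\cT|^2+|\cR|^2=1$. These definitions make sense for any $q'\in C_c^\infty(0,\infty)$.

For a multiplier $G\in L^2(i\R)$, let $\|G\|_2$ be the $L^2$ norm of its kernel. Let $\|G\|_*\le\|G\|_2$ be the supremum of the $L^2$ norms of the kernel over intervals of unit length. A hat denotes the Laplace transform.

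\subsection{A passive multiplier with an overshoot}

\begin{Lemma}\label{lem:ideal}
There are $\chi,\phi_*\in C^\infty[0,\infty)$ such that
\begin{enumerate}
\item $\chi$ has bounded support, $|\chi|\le1$, and $\chi=1$ on $[0,1]$,
\item $\phi_*$ is positive, decays exponentially, and $\int\phi_*<1$,
\item $\hat\chi/\hat\phi_*=e^{-\Psi_*}$, where $\Psi_*$ belongs to the Hardy space $H^2$ of the right half-plane, and $\operatorname{Re}\Psi_*(i\omega)$ is even and nonnegative.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\chi_0=1_{[0,1]}-\frac181_{[1,2]}$ and $\varsigma=\sin^2(\omega/2)$. Since $(\omega/2)^2\ge(\arcsin\sqrt\varsigma)^2\ge\varsigma(1+\varsigma/3)$, we have
$$|\hat\chi_0(i\omega)|^2=\frac{\varsigma}{(\omega/2)^2}\Big(\frac{49}{64}+\frac\varsigma2\Big)\le\frac{49/64+\varsigma/2}{1+\varsigma/3}\le\frac{243}{256}.$$
Let $k$ be a smooth probability density supported in $[1,1+\epsilon]$. For $\tau\ge0$ put $\chi_1(\tau)=\int_\tau^\infty k$, and let $\chi=\chi_1-\frac18k*\chi_1$. Then (1) holds, and
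$$\hat\chi(z)=\frac{1-\hat k(z)}z\Big(1-\frac{\hat k(z)}8\Big).$$
In the half-plane $\operatorname{Re}z\ge0$ this function has no zeros, and $z\hat\chi=1+O(|z|^{-2})$. Since $\chi\to\chi_0$ in $L^1$ as $\epsilon\to0$, we can fix $\epsilon$ so that $\theta_0:=\sup|\hat\chi(i\omega)|<1$.

Fix $\theta_1\in(\theta_0,1)$. For large $K$ put
$$\phi_*(\tau)=\big(1+(\theta_1K^2-K)\tau\big)e^{-K\tau},\qquad\hat\phi_*(z)=\frac{z+\theta_1K^2}{(z+K)^2}.$$
Then (2) holds, with $\int\phi_*=\theta_1$. We claim that $|\hat\chi|\le|\hat\phi_*|$ on $i\R$. Define $\iota>0$ by $\theta_1/(1+\iota^2)=\theta_0$. If $|\omega|\le\iota K$, then $|\hat\phi_*(i\omega)|\ge\theta_0$. If $|\omega|\ge\iota K$ and $K$ is large, then
$$\omega^2|\hat\phi_*|^2-1=\frac{\omega^2(\theta_1^2K^4-2K^2)-K^4}{(\omega^2+K^2)^2}\ge\frac{\theta_1^2K^4}{2(1+\iota^{-2})^2\omega^2}\ge\omega^2|\hat\chi|^2-1 .$$
This proves the claim. The quotient $\hat\chi/\hat\phi_*$ has no zeros or poles in $\operatorname{Re}z\ge0$, and it is $1+O(1/|z|)$ there. The branch of its logarithm which vanishes at infinity gives (3).
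\end{proof}

\subsection{Realization by weak layers}

\begin{Lemma}\label{lem:layers}
For every $\epsilon>0$ there is $q\in C_c^\infty(0,\infty)$ with
$$\|q\|_\infty+\|\cT-e^{-\Psi_*}\|_*+\|\cR\|_*<\epsilon .$$
\end{Lemma}
\begin{proof}
For a real $b_0\in C_c^\infty(\R)$ put
$$\Psi(z)=\iint_{y<y'}b_0(y)b_0(y')e^{-2z(y'-y)}\,dy\,dy' .$$
Then $\Psi\in H^2$ and $\operatorname{Re}\Psi(i\omega)=\frac12|\int b_0e^{2i\omega y}dy|^2$. The even function $(2\operatorname{Re}\Psi_*(i\omega))^{1/2}$ lies in $L^4$, so it can be approximated in $L^4$ by the transforms of even real test functions. Hence we can make $\operatorname{Re}(\Psi-\Psi_*)$ small in $L^2(i\R)$. The real and imaginary parts of an $H^2$ function have equal norms. Also $|e^{-\Psi}-e^{-\Psi_*}|\le|\Psi-\Psi_*|$ on $i\R$. We can therefore fix $b_0$ with $\|e^{-\Psi}-e^{-\Psi_*}\|_2<\epsilon/2$, and translate its support into $(0,\infty)$.

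Let $n$ be a large even integer. Denote by $\mathsf t$ and $\mathsf r$ the multipliers of the single layer $q'=n^{-1/2}b_0$. We expand the solution of \eqref{eq:jost} in its Volterra series and integrate by parts once in the innermost integrals. On $i\R$ this gives
$$\frac1{\mathsf t}=1+\frac\Psi n+O\Big(\frac{n^{-2}}{1+|\omega|}\Big),\qquad |\mathsf r|\le\frac{Cn^{-1/2}}{1+|\omega|},\qquad|\Psi|\le\frac C{1+|\omega|}.$$
Since $|\mathsf t^n-e^{-\Psi}|\le n|\mathsf t-e^{-\Psi/n}|$, we obtain
\begin{equation}\label{eq:OA}
\|\mathsf t^n-e^{-\Psi}\|_2\le Cn^{-1},\qquad\|\mathsf r\|_2+\sup|\mathsf r|\le Cn^{-1/2}.
\end{equation}
A change of the sign of the layer preserves $\mathsf t$ and $|\mathsf r|$. We let $q'$ consist of $n$ disjoint copies of the layer with alternating signs. Then $q$ has compact support and $\|q\|_\infty\le Cn^{-1/2}$.

It remains to choose the distances. Let $\cT_j,\cR_j$ belong to a block of $j$ layers, with $\cT_0=1$ and $\cR_0=0$. We shift the block to the right by a large distance $Y$ and put a new layer on its left. Let $\mathsf e=e^{-2zY}$, and let $\mathsf r'$ be the reflection coefficient of this layer for waves coming from the right, so that $|\mathsf r'|=|\mathsf r|$. Summing the multiple reflections, we find
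$$\cT_{j+1}=\mathsf t\,\cT_j\sum_{i\ge0}(\mathsf e\,\mathsf r'\cR_j)^i,\qquad \cR_{j+1}=\mathsf r+\mathsf e\,\mathsf t^2\cR_j\sum_{i\ge0}(\mathsf e\,\mathsf r'\cR_j)^i .$$
Multiplication by $\mathsf e$ translates a kernel by $2Y$. Hence, whenever $\sum\|G_i\|_2<\infty$,
$$\limsup_{Y\to\infty}\Big\|\sum_i\mathsf e^iG_i\Big\|_*\le\sup_i\|G_i\|_* .$$
We apply this to
$$e_j=\max\big\{\|\mathsf t^{n-j}\cT_j-\mathsf t^n\|_*,\ \|\mathsf t^{2(n-j)}\cR_j\|_*\big\}.$$
In each of the two expansions for $e_{j+1}$, one term is a translate of the corresponding expression in $e_j$. Every other term contains a factor $\mathsf r$ or $\mathsf r'$, and its remaining factors have modulus at most one. So $e_{j+1}\le\max\{e_j,\|\mathsf r\|_2\}+n^{-2}$ for large $Y$. Since $e_0=0$, we get $e_n\le Cn^{-1/2}$. Together with \eqref{eq:OA} this completes the proof.
\end{proof}

\begin{Corollary}\label{cor:filter}
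For every $\varepsilon>0$ there are a medium, a number $\tau_*>1$, and a positive function $\phi\in C[0,\tau_*]$, extended by zero, such that
$$\int\phi<1,\qquad\cT\phi=\chi\ \text{ on }[0,\tau_*],\qquad\phi(\tau_*)+\sup_{\tau>\tau_*}|\cT\phi(\tau)|+\sup|\cR\phi|<\varepsilon .$$
\end{Corollary}
\begin{proof}
The operator $\cT_*=e^{-\Psi_*}$ is the identity plus the convolution with a causal $L^2$ kernel, and $\cT_*\phi_*=\chi$. So, for large $\tau_*$, the assertions hold with $(\cT_*,0,\phi_*1_{[0,\tau_*]})$ in place of $(\cT,\cR,\phi)$. As a Volterra operator, $\cT_*$ is invertible on $C[0,\tau_*]$. For $\psi$ supported in $[0,\tau_*]$ we have $\|G\psi\|_\infty\le(\tau_*+1)\|G\|_*\|\psi\|_\infty$. Take the medium given by Lemma \ref{lem:layers}, and solve $\cT\phi=\chi$ on $[0,\tau_*]$. As $\epsilon\to0$ we have $\phi\to\phi_*$ uniformly on this interval, and all the strict inequalities persist.
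\end{proof}

\section{Ancient solutions and growth of the amplitude}\label{sec:cum}

Fix an open neighborhood $\cO$ of $\Gamma(\xi_1)$. We call an ancient solution \emph{successful} if $w$ takes a value in $\cO$. For $\xi\in[0,\xi_1]$ we define
$$m(\xi)=\inf\{\sigma:\ \text{there is a successful ancient solution with base $\xi$ and strength $\sigma$}\},$$
with $\inf\emptyset=\infty$. The constant solution shows that $m(\xi_1)=0$, and our aim is to prove that $m(0)=0$.

Given a successful solution, we can translate and dilate $(x,t)$ so that its signal $f$ is placed on $x=0$ and $f'=0$ outside $[0,1]$. Up to time $0$ the solution is then a compression wave, whose range does not change. So we may assume that the value in $\cO$ is taken at a time $T\ge0$.

\subsection{Moving the base}

\begin{Lemma}\label{lem:foot}
If $0\le\xi-h\le\xi\le\xi_1$, then $m(\xi-h)\le m(\xi)+h$.
\end{Lemma}
\begin{proof}
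Take a successful solution with base $\xi$, strength $\sigma$ and signal $f$. Let its medium be supported in $(x_1,x_2)$, where $x_1\geq 0$. For $h\le h_0$ we construct a successful solution with base $\xi-h$, strength $\sigma+h$, and the same medium. The number $h_0$ will depend only on the system, on $\cB$, and on $a|_{[x_1,x_2]}$ up to translation. The argument uses only that $f'$ has compact support in $[0,\infty)$, so it can be repeated without dilating the medium. Finitely many repetitions prove the lemma.

Fix a smooth nondecreasing function $\vartheta$ which equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. For small $\lambda>0$ we solve the mixed problem on $[0,x_2]\times[-1/\lambda,0]$ with the initial state $\Gamma(\xi-h)$ and
$$R(0,t)=\xi-h+h\vartheta(\lambda t),\qquad L(x_2,t)=0 .$$
Suppose that $w\in\cB$ and $|w_t|\le\lambda$ up to some time. By \eqref{eq:lax}, crossing $[0,x_1]$ changes $A$ and $B$ at most by a factor of two when $\lambda$ is small. Lemma \ref{lem:small} then gives
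$$|w_t|\le C_1h\lambda,\qquad |w-\Gamma(\xi-h)|\le C_1h,$$
where $C_1$ has the dependence claimed for $h_0$. For small $h_0$ these bounds improve the assumed ones, so the solution exists up to $t=0$. We continue it to $x\ge x_2$ as a simple wave with $L=0$. By \eqref{eq:lax}, for small $h_0$ this wave stays smooth up to $t=0$, with derivatives $O(\lambda)$. Note also that $L(0,0)=O(\lambda)$, because $L(x_2,0)=0$.

On the line $x=0$ we continue $R$ for $t\ge0$ by $f$. We continue $L$ smoothly, so that $|L_t|\le CC_1h\lambda$ and $L$ is constant for $t\ge1$. For small $h_0$ and $\lambda$, Lemma \ref{lem:left} applies with $t_0=-1/\lambda$ and $D=2/\lambda$. The solutions on the two sides of $x=0$ have the same trace for $t\le0$. This line is not characteristic for the system for $w$, so they join smoothly. We have obtained an ancient solution on $t\le0$ with base $\xi-h$ and strength $\sigma+h$.

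Let $\lambda\to0$. The data on $x=0$ converge to $(f,0)$ as required in (S2). So the state at $t=0$ converges in $C^1_{\rm loc}$ to that of the given solution. Outside a fixed bounded interval its derivative is $O(\lambda)$. By (S2) again, for small $\lambda$ the new solution continues up to time $T$ and is successful.
\end{proof}

\subsection{Reducing the strength}
For $\xi\in[0,\xi_1]$ and small $\sigma>0$ put
$$X=\frac1{s(\xi)-s(\xi+\sigma)} .$$
This is the distance in which a ramp of height $\sigma$ and unit duration focuses. Choose $C_0$, independent of $\xi$ and $\sigma$, with $Xs(\xi)\le C_0/(2\sigma)$. Choose $C_2$ such that $|L_t|\le C_2|\beta|$ for $w\in\cB$ and $a=\bar a$. Given $\xi_0$, we fix the medium of Corollary \ref{cor:filter} for
$$\varepsilon=\min\{1/4,\ \kappa_0/(2C_0C_2)\}.$$
We call it the filter, and we let $(0,\ell)$ contain its support. Fix $\theta$ with $\int\phi<\theta<1$, and put $t_\ell=\int_0^\ell s_+(\Gamma(\xi),a)\,dx$. We describe the wave leaving the filter by
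\begin{equation}\label{eq:S}
S(\tau)=X\big(s(\xi)-s(R(\ell,t_\ell+\tau))\big).
\end{equation}
The next lemma says that we can prescribe this function exactly.

\begin{Lemma}\label{lem:nonlin}
There are $\eta,C>0$ with the following property. Let $|\xi-\xi_0|\le\eta$ and $0<\sigma\le\eta$. Let $S\in C^\infty(-\infty,\tau_*]$ vanish for $\tau\le0$ and satisfy
\begin{equation}\label{eq:cond}
0\le S\le2\eta S'\le2\eta\ \text{ on }[0,\eta],\qquad|S'-\chi|\le\eta\ \text{ on }[\eta,\tau_*].
\end{equation}
Then there is a smooth solution in $\{x\le\ell,\ t\le C_0/\sigma\}$, whose medium is the filter, such that
\begin{enumerate}
\item in the distant past it is a compression wave with base $\xi$ and strength at most $\theta\sigma$,
\item $|w_t|\le C\sigma$ and $L(\ell,\cdot)=0$,
\item \eqref{eq:S} holds for $\tau\le\tau_*$, and the continuation of $S$ defined by \eqref{eq:S} has $|S'|\le1/2$ for $\tau\ge\tau_*$.
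\end{enumerate}
\end{Lemma}
\begin{proof}
We write $v=w-\Gamma(\xi)$. The symbol $o(1)$ refers to $\eta\to0$ and is uniform in $\xi,\sigma,S$. On $x=\ell$, as long as $L=0$ and $v=O(\sigma)$, relation \eqref{eq:S} gives
$$R-\xi=(1+o(1))\sigma S,\qquad\alpha=(1+o(1))\sigma S'.$$

\emph{Step 1: the input.} Extend $S$ smoothly, with $|S'|\le2$, so that it is constant for $\tau\ge\tau_*+1$. We solve the Cauchy problem in $x$ from $x=\ell$ to $x=0$, with $L(\ell,\cdot)=0$ and with $R(\ell,\cdot)$ given by \eqref{eq:S}. By \eqref{eq:john} and the Gronwall lemma, the solution exists and $|v|+|w_t|\le C\sigma$. On $x=0$ we have $v=0$ for $t\le0$. Let $\gamma_\tau$ be the $+$ characteristic which ends at $(\ell,t_\ell+\tau)$. It starts at $(0,\tau+o(1))$.

The functions $v/\sigma$ are uniformly Lipschitz. Any locally uniform limit, as $\eta\to0$, solves the linearized problem, and its transmitted slope is $\chi$ on $[0,\tau_*]$. By uniqueness for Volterra equations, its incoming slope on this interval is $\phi$. We integrate \eqref{eq:dec} along $\gamma_\tau$. The boundary terms with $g_+$ vanish, the error is $O(\sigma^2)$, and the remaining integral involves only $v$. The linear solution satisfies the same identity without the error. Hence
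\begin{equation}\label{eq:transfer}
\sigma^{-1}\big(\alpha|_{x=\ell}-\alpha|_{x=0}\big)=(\cT\phi-\phi)(\tau)+o(1)\qquad\text{along }\gamma_\tau,
\end{equation}
uniformly for $0\le\tau\le\tau_*$. For $\tau\in[\eta,\tau_*]$, it follows from \eqref{eq:cond} that
$$\alpha|_{x=0}=\sigma(\phi(\tau)+o(1))>0 .$$

Now let $\tau\in[0,\eta]$. The region below $\gamma_\tau$ is determined by the data on $x=\ell$ up to time $t_\ell+\tau$. By \eqref{eq:Dw}, the components of $v$ in the basis $r_\pm(w,a)$ satisfy $D_\pm v_\pm=O(|v|)$. Since $S$ is nondecreasing on $[0,\eta]$, we get $|v|\le C\sigma S(\tau)$ in that region. Then \eqref{eq:dec} and \eqref{eq:cond} give, along $\gamma_\tau$,
$$\alpha|_{x=0}\ge\tfrac12\alpha|_{x=\ell}-C\sigma S(\tau)\ge\sigma\big(\tfrac14-2C\eta\big)S'(\tau)\ge0 .$$
Thus $R(0,\cdot)$ is nondecreasing up to the time $t_*$ at which $\gamma_{\tau_*}$ starts. We cut off its derivative smoothly on a very short interval after $t_*$. The result is a signal $\tilde f$ of strength $\sigma(\int\phi+o(1))\le\theta\sigma$, such that $0\le \tilde f'\le\sigma(\phi(\tau_*)+o(1))$ for $t\ge t_*$.

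\emph{Step 2: the output.} We solve the mixed problem on $[0,\ell]$ with the initial state $\Gamma(\xi)$, $R(0,\cdot)=\tilde f$ and $L(\ell,\cdot)=0$. By Lemma \ref{lem:small} and a continuity argument, the solution exists for all times, with
\begin{equation}\label{eq:decay}
|w_t|\le C\sigma e^{-\kappa t},\qquad|v|\le C\sigma .
\end{equation}
Below $\gamma_{\tau_*}$ it coincides with the solution of Step 1, by uniqueness. So \eqref{eq:S} holds for $\tau\le\tau_*$.

Now $v/\sigma$ converges locally uniformly to the linear solution with incoming slope $\phi$. Therefore \eqref{eq:transfer} holds on every bounded interval of $\tau$. In the same way, the second equation in \eqref{eq:dec} gives $\beta(0,t)/\sigma=\cR\phi(t)+o(1)$ on bounded intervals. Large times are covered by \eqref{eq:decay}. By Corollary \ref{cor:filter}, for small $\eta$,
$$|S'(\tau)|\le2\varepsilon\le\tfrac12\quad\text{for }\tau\ge\tau_*,\qquad|L_t(0,t)|\le2C_2\varepsilon\sigma\le\kappa_0\sigma/C_0\quad\text{for all }t .$$
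Finally, Lemma \ref{lem:left}, with $t_0=0$ and $D=C_0/\sigma$, continues the solution to $x\le0$.
\end{proof}

The number $\eta$ depends only on the filter. In the next lemma it therefore serves for all successful solutions, however complicated they are.

\begin{Lemma}\label{lem:amp}
For every $\xi_0\in[0,\xi_1]$ there is $\eta>0$ such that $|\xi-\xi_0|\le\eta$ and $m(\xi)<\eta$ imply $m(\xi)=0$.
\end{Lemma}
\begin{proof}
Let $\eta$ be as in Lemma \ref{lem:nonlin}. Take a successful solution $W$ with base $\xi$, strength $\sigma\in(0,\eta)$ and signal $f$. We construct one with the same base and with strength at most $\theta\sigma$. This gives $m(\xi)\le\theta m(\xi)$, and the lemma follows.

Let $f_*$ be a signal with the same limits as $f$. We choose it so that $\{f_*'>0\}$ is an interval containing the support of $f'$, and $f_*$ is convex near the left end of this interval. By (S2) we may replace $f$ by $(1-\epsilon)f+\epsilon f_*$ with small $\epsilon$. We then normalize the interval to be $(0,1)$. Put
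$$P(t)=X\big(s(\xi)-s(f(t))\big).$$
This function increases from $0$ to $1$, we have $P'>0$ on $(0,1)$, and $P/P'$ is bounded near $t=0$.

For small $\zeta>0$ let $p_\zeta=\max_{[1-\zeta,1]}P'$, so that $p_\zeta\to0$ as $\zeta\to0$. Let $\lambda>0$ be small, depending on $\zeta$. We define $S$ by
$$S\big(\lambda t+P(t)\big)=P(t),\qquad t\le1-\zeta .$$
This determines $S$ up to $\tau_1=\lambda(1-\zeta)+P(1-\zeta)<1$, and
$$S'=\frac{P'}{\lambda+P'},\qquad\frac S{S'}=P+\lambda\frac P{P'} .$$
Since $\chi=1$ on $[0,1]$, conditions \eqref{eq:cond} hold up to $\tau_1$ for small $\lambda$. We extend $S$ smoothly up to $\tau_*$, keeping \eqref{eq:cond} and
\begin{equation}\label{eq:sub}
S'\le\frac{2p_\zeta}{\lambda+2p_\zeta}\qquad\text{for }\tau\ge\tau_1 .
\end{equation}
This is possible because $\chi\le1$, while the bound in \eqref{eq:sub} exceeds $S'(\tau_1)$ and tends to $1$ as $\lambda\to0$. We apply Lemma \ref{lem:nonlin}. By its item (3), inequality \eqref{eq:sub} holds also for $\tau\ge\tau_*$.

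We continue the solution to $x=\ell+y$, $0\le y\le X$, as a simple wave. Its characteristics are
$$t=t_\ell+\tau+y\,s(\xi)-\frac yXS(\tau).$$
Since $\sup S'<1$, they do not cross, and along them
\begin{equation}\label{eq:slope}
\partial_tS=\frac{S'(\tau)}{1-(y/X)S'(\tau)} .
\end{equation}
The front reaches $x=\ell+X$ at the time $t_1=t_\ell+Xs(\xi)$, and we may assume that $\eta$ is so small that $t_1\le C_0/\sigma$. Up to this time we put $w=\Gamma(\xi)$ for $x\ge\ell+X$. Introduce the coordinates
$$x=\ell+X+\lambda x',\qquad t=t_1+\lambda t',$$
which preserve \eqref{eq:sys}. In the region $x'>0$ we place the medium of $W$, as a function of $x'$. Its support is disjoint from that of the filter, so together they form a medium. We have obtained an ancient solution on $t'\le0$ with base $\xi$ and strength at most $\theta\sigma$.

We compare it with $W$ at $t'=0$. For $t''\le1-\zeta$, the characteristic with label $\tau=\lambda t''+P(t'')$ carries the value $f(t'')$ and passes through $(x',t')=(0,t'')$. So the two solutions coincide to the right of the characteristic with label $\tau_1$. To the left of it, the derivative of $W$ is $O(p_\zeta)$. The $x'$ derivative of the new solution is $O(p_\zeta+\lambda)$ there. For $x\ge\ell$ this follows from \eqref{eq:sub}, \eqref{eq:slope} and $S'\geq-2$. For $x\le\ell$ it follows from item (2) of Lemma \ref{lem:nonlin}, as the filter is fixed.

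Thus the hypotheses of (S2) hold along a sequence $\zeta,\lambda\to0$. Eventually the new solution continues up to $t'=T$ and is successful.
\end{proof}

\subsection{The case of two speeds of the same sign}\label{sec:II}

\begin{Lemma}\label{lem:II}
Lemmas \ref{lem:foot} and \ref{lem:amp} hold also in Case II.
\end{Lemma}
\begin{proof}
Now $b\beta$ is replaced by $-b\beta$ in \eqref{eq:john}, while \eqref{eq:Dw}, \eqref{eq:dec} and \eqref{eq:lax} keep their form. No wave returns to the left of the medium. So Lemmas \ref{lem:left} and \ref{lem:small} are not needed: for $x\le0$ we use the compression wave itself, and for $x\ge0$ we solve the Cauchy problem in $x$ with $L(0,\cdot)=0$.

\emph{Moving the base.} We prescribe the same $R(0,t)$ as in Lemma \ref{lem:foot}. We use \eqref{eq:lax} outside $[x_1,x_2]$, and \eqref{eq:john} with the Gronwall lemma inside. For $h\le h_0$ this gives $|w_t|\le C_1h\lambda$ in $\{x\ge0,\ t\le0\}$. Since $w(0,0)=\Gamma(\xi)$, we conclude by (S2) as before.

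\emph{The linear filter.} Put $y=\frac12\int_0^x(s_--s_+)$ and $\tau=t-\int_0^xs_+$. For $v_+=e^{z\tau}\mathsf v_+$ and $v_-=e^{z(\tau-2y)}\mathsf v_-$, system \eqref{eq:jost} is replaced by
$$\mathsf v_+'=-q'e^{-2zy}\mathsf v_-,\qquad\mathsf v_-'=q'e^{2zy}\mathsf v_+ .$$
We start from $(1,0)$ at $y=0$ and denote the final value by $(\cT,\cR)$. Up to a delay, $\cR$ now describes the slow wave which leaves at $x=\ell$. On $i\R$ the transfer matrix belongs to $SU(2)$. For one layer, $\mathsf t=1-\Psi/n+O(n^{-2}/(1+|\omega|))$, so \eqref{eq:OA} holds. Adding a layer far to the right gives
$$\cT_{j+1}=\mathsf t\,\cT_j-\mathsf e\,\bar{\mathsf r}\,\cR_j,\qquad\cR_{j+1}=\bar{\mathsf t}\,\cR_j+\bar{\mathsf e}\,\mathsf r\,\cT_j .$$
The induction in Lemma \ref{lem:layers} applies with $\bar{\mathsf t}^{\,n-j}\cR_j$ in place of $\mathsf t^{2(n-j)}\cR_j$. Hence Corollary \ref{cor:filter} holds.

\emph{The nonlinear filter.} An input which varies only during $[0,\tau_*+1]$ leaves the support of the filter within a bounded time. We take $\ell$ so large that at $x=\ell$ the whole fast wave passes before the slow one arrives, and the latter arrives after $\tau=\tau_*$.

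In Step 1 of Lemma \ref{lem:nonlin} we prescribe $R$ on $x=\ell$ and $L=0$ on $x=0$. This is a standard mixed problem in the time variable
$$\tilde t=t-\tfrac12\int_0^x(s_++s_-)(\Gamma(\xi),a)\,dx',$$
for which the $+$ characteristics enter at $x=\ell$ and the $-$ characteristics enter at $x=0$. We need it only on a bounded interval of $\tilde t$. The region below $\gamma_\tau$ is again determined by the data up to time $t_\ell+\tau$. So the Gronwall lemma in $\tilde t$ gives the bounds used in Step 1, and the signal $\tilde f$ is obtained as before.

In Step 2 we solve the Cauchy problem in $x$ with the data $(\tilde f,0)$. Formula \eqref{eq:dec} gives $|S'|\le2\varepsilon$ for $\tau\ge\tau_*$, and $|\beta(\ell,\cdot)|\le2\varepsilon\sigma$. For $x\ge\ell$ we have the simple wave used in Lemma \ref{lem:amp}, followed by a separate, slower simple wave. Since $\sigma X$ is bounded, \eqref{eq:lax} shows that for small $\varepsilon$ the slow wave keeps derivatives $O(\sigma)$ up to $x=\ell+X$. It contributes $O(\lambda)$ to the $x'$ derivative, and the proof of Lemma \ref{lem:amp} is otherwise unchanged.
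\end{proof}

\subsection{The main results}

\begin{Theorem}\label{thm:cum}
Assume (H1)--(H3). Let $\Gamma:[0,\xi_1]\to\Omega$ be an integral curve of $r_+(\cdot,\bar a)$ on which $c(\cdot,\bar a)\ne0$. Let $\cO$ be a neighborhood of $\Gamma(\xi_1)$, let $\delta>0$, and let $k\in\mathbb N$. Then there is a smooth solution of \eqref{eq:sys} on a strip $\R\times[0,T]$ such that
\begin{itemize}
\item its initial datum differs from $(\Gamma(0),\bar a)$ by a compactly supported function whose derivatives of orders $0,\dots,k$ are bounded by $\delta$,
\item $w(x,T)\in\cO$ for some $x$.
\end{itemize}
\end{Theorem}
\begin{proof}
Let $\xi_0=\inf\{\xi:\ m(\xi)=0\}$. By Lemma \ref{lem:foot}, $m(\xi_0)=0$. Suppose that $\xi_0>0$. For small $h>0$ the same lemma gives $m(\xi_0-h)\le h$, and then Lemma \ref{lem:amp} gives $m(\xi_0-h)=0$, a contradiction. In Case II we use Lemma \ref{lem:II}. Hence $m(0)=0$, for every choice of the bound $\delta$ on the media.

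Take a successful solution with base $0$ and small strength $\sigma$, and start it at a time when it is still a compression wave. Far to the left we join $\Gamma(\sigma)$ to $\Gamma(0)$ by a slowly varying function. By (S2) the solution still exists and reaches $\cO$. Its datum is now a compactly supported perturbation with arbitrarily small sup norm. A dilation of $(x,t)$ makes the derivatives small as well.
\end{proof}

\begin{Theorem}\label{thm:dich}
Assume (H1)--(H3). Every constant state at which $c\ne0$ is unstable. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item every constant state is stable,
\item $c\equiv0$,
\item near every state there are coordinates $(R,L,a)$ such that $D_+R=D_-L=0$ for all smooth solutions.
\end{enumerate}
\end{Theorem}
\begin{proof}
If $c(\bar w,\bar a)\ne0$, we apply Theorem \ref{thm:cum} to a short arc starting at $\bar w$. This proves the first assertion, and shows that (1) implies (2). If $c\equiv0$, then $r_\pm$ do not depend on $a$, by \eqref{eq:c}. Choose local coordinates $R(w),L(w)$ with $r_-\cdot\nabla R=r_+\cdot\nabla L=0$. Then (3) follows from \eqref{eq:Dw}. Finally, under (3), small coordinate boxes are invariant, which gives (1).
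\end{proof}

\section{Entropy solutions and problems of fluid dynamics}\label{sec:app}

\subsection{Nonexistence of small entropy solutions}
We recall the local form of weak--strong uniqueness \cite[Theorem 5.2.1]{Dafermos}. Suppose that a system of conservation laws has an entropy which is uniformly convex on a compact convex set $\mathcal K'$. Then there is a speed $\Lambda$, depending only on the system and on $\mathcal K'$, with the following property. If a Lipschitz solution and an entropy solution take values in $\mathcal K'$, and their data agree for $|x-x_0|\le r$, then the solutions agree almost everywhere in $\{|x-x_0|\le r-\Lambda t\}$.

Near any state, \eqref{eq:cons} has the uniformly convex entropy $E+Ka^2$, with $K$ large. Since $a_t=0$, it selects the same weak solutions as $E$.

\begin{Corollary}\label{cor:non}
Assume (H1)--(H3), and let $c\neq0$ at the state $\bar W=(\bar U,\bar a)$. There is a closed ball $\mathcal K$ centered at $\bar W$ with the following property. For every $\delta>0$ there is a continuous, compactly supported perturbation of $\bar W$, of sup norm at most $\delta$, for which \eqref{eq:cons} has no entropy solution with values in $\mathcal K$ on any time interval $[0,T]$, $T>0$.
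\end{Corollary}
\begin{proof}
Take small concentric balls $\mathcal K\subset\operatorname{int}\mathcal K'$. By Theorem \ref{thm:cum} there are smooth solutions $W_j$ which leave $\mathcal K$, and whose data are compactly supported perturbations of $\bar W$ of size at most $2^{-j}\delta$. We stop $W_j$ at a time $T_j$ at which it has left $\mathcal K$ but not yet $\mathcal K'$. After a dilation and a translation, $T_j\le8^{-j}$ and $W_j=\bar W$ for $|x-2^{-j}|\ge8^{-j}$.

The datum $\bar W+\sum_{j\ge2}(W_j(\cdot,0)-\bar W)$ is continuous. Suppose that it has an entropy solution with values in $\mathcal K$ on $[0,T]$. By weak--strong uniqueness, for large $j$ this solution equals $W_j$ for $|x-2^{-j}|\le8^{-j}$ and $t\le T_j$. So it leaves $\mathcal K$ on a set of positive measure, a contradiction.
\end{proof}

\subsection{Gas dynamics with a general equation of state}
For smooth flows, the Euler equations in Lagrangian coordinates form the system of Example \ref{ex:gas}. It has the form \eqref{eq:sys} with $w=(-u,p)$ and $U=(V(p,a),u)$. Assume that $V_p<0$ and $V_{pp}\ne0$. Then (H1)--(H3) hold with $Q=pu$, since $D^2Q\,M=\operatorname{diag}(1,-V_p)$. The eigenvectors are parallel to $(\mp\sqrt{-V_p},1)$, so $c\neq0$ exactly where $V_{pa}\ne0$. Theorem \ref{thm:dich} gives the following result.

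\begin{Corollary}
Let $V_p<0$ and $V_{pp}\neq0$ on an open rectangle of values of $(p,a)$. All constant states of the gas are stable if and only if $V(p,a)=V_1(p)+V_2(a)$.
\end{Corollary}

If $V_{pp}>0$, the curve $\Gamma$ is an isentrope along which $p$ increases and $du=\sqrt{-V_p}\,dp$. So arbitrarily small smooth data reach every higher pressure up to the first zero of $V_{pa}$ on this isentrope. For an ideal gas there is no such zero.

\subsection{Nozzle flow and shallow water}
Consider isentropic flow in a nozzle with cross-section $a(x)>0$, density $\rho$ and enthalpy $h(\rho)$, where $h'>0$ and the acoustic fields are genuinely nonlinear. Smooth flows satisfy \eqref{eq:sys} with
$$U=(a\rho,\ u),\qquad w=\big(a\rho u,\ \tfrac12u^2+h(\rho)\big).$$
For the shallow water equations with depth $H$, gravity $g$ and bottom height $a(x)$ we take
$$U=(H,\ u),\qquad w=\big(Hu,\ \tfrac12u^2+g(H+a)\big).$$
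In both problems (H1)--(H3) hold near a state of rest, with $Q=w_1w_2$. At rest the eigenvectors are parallel to $(\pm a\sqrt{\rho/h'},1)$ and to $(\pm\sqrt{H/g},1)$, respectively. At fixed $w$, the density $\rho$ is fixed and $H=w_2/g-a$. So both slopes have nonzero derivative in $a$, and $c\ne0$.

By Theorem \ref{thm:dich}, a gas at rest in a straight tube and still water over a flat bottom are unstable in the sup norm, once arbitrarily small smooth changes of the wall or of the bottom are allowed together with those of the flow.

\begin{thebibliography}{CYZ13}

\bibitem[BC16]{BC}
G.~Bastin and J.-M. Coron.
\newblock {\em Stability and Boundary Stabilization of 1-D Hyperbolic Systems}.
\newblock Birkh\"auser, 2016.

\bibitem[BCM10]{BCM}
S.~Bianchini, R.M. Colombo, and F.~Monti.
\newblock $2\times2$ systems of conservation laws with $L^\infty$ data.
\newblock {\em J. Differential Equations}, 249:3466--3488, 2010.

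\bibitem[Bre23]{Bressan}
A.~Bressan.
\newblock One dimensional hyperbolic conservation laws: past and future.
\newblock arXiv:2310.16707, 2023.

\bibitem[Che11]{Chen}
G.~Chen.
\newblock Formation of singularity and smooth wave propagation for the non-isentropic compressible Euler equations.
\newblock {\em J. Hyperbolic Differ. Equ.}, 8:671--690, 2011.

\bibitem[CYZ13]{CYZ}
G.~Chen, R.~Young, and Q.~Zhang.
\newblock Shock formation in the compressible Euler equations and related systems.
\newblock {\em J. Hyperbolic Differ. Equ.}, 10:149--172, 2013.

\bibitem[Daf16]{Dafermos}
C.M. Dafermos.
\newblock {\em Hyperbolic Conservation Laws in Continuum Physics}.
\newblock Springer, fourth edition, 2016.

\bibitem[GL70]{GL}
J.~Glimm and P.D. Lax.
\newblock {\em Decay of Solutions of Systems of Nonlinear Hyperbolic Conservation Laws}.
\newblock Mem. Amer. Math. Soc. 101, 1970.

\bibitem[Jen00]{Jenssen}
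H.K. Jenssen.
\newblock Blowup for systems of conservation laws.
\newblock {\em SIAM J. Math. Anal.}, 31:894--908, 2000.

\bibitem[JMR94]{JMR}
J.-L. Joly, G.~M\'etivier, and J.~Rauch.
\newblock A nonlinear instability for $3\times3$ systems of conservation laws.
\newblock {\em Comm. Math. Phys.}, 162:47--59, 1994.

\bibitem[Joh74]{John}
F.~John.
\newblock Formation of singularities in one-dimensional nonlinear wave propagation.
\newblock {\em Comm. Pure Appl. Math.}, 27:377--405, 1974.

\bibitem[Lax64]{Lax}
P.D. Lax.
\newblock Development of singularities of solutions of nonlinear hyperbolic partial differential equations.
\newblock {\em J. Math. Phys.}, 5:611--613, 1964.

\bibitem[LR03]{LR}
T.-T. Li and B.-P. Rao.
\newblock Exact boundary controllability for quasi-linear hyperbolic systems.
\newblock {\em SIAM J. Control Optim.}, 41:1748--1755, 2003.

\bibitem[LY85]{LY}
T.-T. Li and W.-C. Yu.
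\newblock {\em Boundary Value Problems for Quasilinear Hyperbolic Systems}.
\newblock Duke University Mathematics Series V, 1985.

\bibitem[OA71]{OA}
R.F. O'Doherty and N.A. Anstey.
\newblock Reflections on amplitudes.
\newblock {\em Geophysical Prospecting}, 19:430--458, 1971.

\bibitem[QX15]{QX}
P.~Qu and Z.~Xin.
\newblock Long time existence of entropy solutions to the one-dimensional non-isentropic Euler equations with periodic initial data.
\newblock {\em Arch. Ration. Mech. Anal.}, 216:221--259, 2015.

\bibitem[TY96]{TY}
B.~Temple and R.~Young.
\newblock The large time stability of sound waves.
\newblock {\em Comm. Math. Phys.}, 179:417--466, 1996.

\bibitem[You93]{Young93}
R.~Young.
\newblock Sup-norm stability for Glimm's scheme.
\newblock {\em Comm. Pure Appl. Math.}, 46:903--948, 1993.

\bibitem[You99]{Young99}
R.~Young.
\newblock Exact solutions to degenerate conservation laws.
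\newblock {\em SIAM J. Math. Anal.}, 30:537--558, 1999.

\bibitem[Zab66]{Zab}
E.I. Zababakhin.
\newblock Shock waves in layered systems.
\newblock {\em Soviet Physics JETP}, 22:446--448, 1966.

\end{thebibliography}

\end{document}
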